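# Eisenstein cocycles for $\mathrm{GL}_n$ and convolution on abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron, Charollois and García attach a group cohomology class $S_{\rm ell}[D]$, with values in meromorphic forms, to each invariant torsion cycle $D$ of degree zero on a power of an elliptic curve. They compute it when $D$ satisfies a smoothing hypothesis. We give closed formulas for every $D$, both at the generic point and at torsion points. The cocycle is a convolution product. It exists in Milnor $K$-theory on every abelian variety, with only the order of the torsion inverted. For powers of an elliptic curve we characterise the classes obtained, prove that they determine $D$, decide when they come from modular symbols, and present their coefficient module by generators and relations.

## Introduction: elliptic functions and convolution

### The addition relation for $E_1$

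Let $E=\mathbf C/(\mathbf Z+\tau\mathbf Z)$ and let $E_1(z)=\frac1{2\pi i}\sum^e_\omega (z+\omega)^{-1}$ be Eisenstein's series of weight one. The Frobenius–Stickelberger identity can be written
$$E_1(x)E_1(y)-E_1(x)E_1(x+y)-E_1(y)E_1(x+y)=R(x)+R(y)+R(x+y),$$
where $2R=(2\pi i)^{-2}\wp-E_1^2$. For the cotangent the right side is constant, and one gets the three-term relation of modular symbols. In the elliptic case it is usually removed by summing over a torsion cycle whose projections vanish. There is another source of three-term relations.

**Observation.** *The form $f(x)g(y)\,dx\wedge dy$ is the convolution of two $1$-forms carried by the axes of $E^2$. A convolution of three such forms, carried by curves, vanishes because $E^2$ is a surface. By the Leibniz rule, its boundary is a three-term relation.*

### A theorem and some questions

Let $\Gamma\subset\mathrm{GL}_n(\mathbf Z)$ and let $D$ be a $\Gamma$-invariant cycle of degree zero on $E^n[c]$. Bergeron, Charollois and García [BCG, Théorèmes 1.8, 2.8] construct a class
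$$S_{\rm ell}[D]\in H^{n-1}(\Gamma,\Omega^n_{\rm mer}(E^n)).$$
Their explicit formula [BCG, Théorème 2.10] assumes that $D$ is supported on the $n$-th power of a cyclic group and that its projection to the last $n-1$ factors vanishes. This excludes the basic cycle $c^{2n}[0]-E^n[c]$. Is there a formula for every $D$? Does it lift to Milnor $K$-theory, and to other abelian varieties?

**Theorem.** *Let $A$ be an abelian variety of dimension $n$ over a field $F$ in which $c$ is invertible. Let $\Gamma\subset\mathrm{Aut}(A)$, and let $D$ be an invariant cycle of degree zero on $A[c]$. There is a combination $\eta$ of functions on curves in $A$ such that*
$$(\gamma_1,\dots,\gamma_n)\longmapsto D*\gamma_1\eta*\cdots*\gamma_n\eta\in K_n^M(F(A))[1/c]$$
*is a cocycle whose class is canonically attached to $D$. For $A=E^n$ one can write down $\eta$, and the logarithmic derivative of the cocycle represents $(2\pi i)^nS_{\rm ell}[D]$.*

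The construction occupies Section 1. Section 2 states the explicit formulas, together with the results on relations, classification, denominators and torsion points. The proofs follow.

Two points remain open. For the basic cycle we do not decide whether the primes $p\le 2n+1$ dividing $c$ must be inverted. And for the cocycles with prescribed poles of [BCG, Théorème 2.8], we compute the classes obtained by evaluation at torsion points, but not the cocycles themselves.

### Relations with the work of Sharifi–Venkatesh, Xu and others

For $n=2$, Sharifi and Venkatesh [SV] construct explicit $K_2$-valued cocycles with $30$ inverted, and [LSSW] treats products of two CM curves. We take from [SV] the use of the Gersten complex and of trace operators. Xu [X1] obtains classes in Milnor $K$-theory from a motivic polylogarithm and compares them with those of [BCG] and of Kings–Sprang [KS]. Du [Du] represents the latter by Eisenstein–Kronecker series on a symmetric space. Explicit $K$-theoretic cocycles for tori are given in [X2].

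The closest work is [X3], where Xu computes the elliptic class for $n=2$ without smoothing. Our comparison by currents follows his, and our chain $\eta_0$ is an algebraic analogue of his first current. He notes that the formulas grow rapidly with $n$ and that specialisation is more limited for $n>2$. He also announces smoothed $K$-theoretic cocycles on $E^n$ in a sequel. We have not seen that sequel, and it may overlap with §1.3.

Relations among symbols of Siegel units are derived from Suslin reciprocity in [BPPS, X4], after Goncharov. The same reciprocity underlies (1.1). The choice of $\eta_0$ is a finite form of Sczech's rule of taking the first non-degenerate column [Sc]. The moment curve in §2.5 is Hill's device [Hi]. Theorem 2.3 has an analogue for non-trivial local systems, due to Levin and Varchenko [LV].

## 1. Construction of cocycles: algebraic aspects

Groups act on the left, by direct image. Cochains are homogeneous, with coboundary $\delta$. Our $\gamma_j$ is the $g_j^{-1}$ of [BCG].

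### 1.1. The convolution algebra

Let $A$ be an abelian variety of dimension $n\ge1$ over $F$. Its Gersten complex, written additively, is
$$\mathsf K_k(A)=\bigoplus_{\dim Z=k}K_k^M(F(Z)),$$
where $Z$ runs over the integral closed subvarieties. The differential is given by the tame symbols $\partial\{\pi,u_2,\dots,u_k\}=\{\bar u_2,\dots,\bar u_k\}$. Thus $\mathsf K_0$ is the group of zero-cycles, $\mathsf K_n=K_n^M(F(A))$, and $\mathsf K_{n+1}=0$.

We use the following facts [Ro, §§3, 4, 14], [EKM, §§49, 50]. Proper direct images and flat inverse images commute with $\partial$ and satisfy base change. The external product is compatible with both. It is associative and graded commutative, and it satisfies the Leibniz rule.

Let $\alpha*\beta$ be the direct image of $\alpha\times\beta$ under the addition map, which is proper. Then $\mathsf K_\bullet(A)$ is a graded commutative algebra with unit $1=[0]$, and
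$$\partial(\alpha*\beta)=\partial\alpha*\beta+(-1)^{\deg\alpha}\alpha*\partial\beta.\tag{1.1}$$
Homomorphisms of abelian varieties induce morphisms of algebras. For an isogeny $\phi$, base change gives
$$\phi^*(\alpha*\phi_*\beta)=\phi^*\alpha*\beta.\tag{1.2}$$

Fix $c\ge2$ invertible in $F$. In $\mathsf K_0(A)[1/c]$ we have the idempotents
$$\nu=c^{-2n}[A[c]],\qquad \epsilon=1-\nu.$$
Since $[c]_*\nu=1$ and $[c]^*[c]_*\alpha=c^{2n}\nu*\alpha$, the conditions $[c]_*\alpha=0$ and $\epsilon*\alpha=\alpha$ are equivalent. For a cycle on $A[c]$ they say that its degree is zero.

**Lemma 1.1.** *There is $\eta\in\mathsf K_1(A)[1/c]$ with $\partial\eta=\epsilon$. Consequently $\epsilon*\mathsf K_\bullet(A)[1/c]$ is exact.*

*Proof.* We use an integral version of the nilpotence argument of [Vo]. By Bertini's theorem ([KA], and [Po] for finite fields), a smooth geometrically connected projective curve $X\subset A$ contains the étale scheme $A[c]$. View $z=c^{2n}\epsilon$ as a cycle of degree zero on $X$.

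The zero-cycles on the symmetric powers $X^{(m)}$ form a graded ring. For large $m$, both $X^{(m-1)}$ and $X^{(m)}$ are projective bundles over the Jacobian. Multiplication by $[0]$ is then bijective on $\mathrm{CH}_0$, so $z^m$ is rationally equivalent to some $[0]\cdot y$.

Define an operator $\Pi$ on zero-cycles of $X^{(m)}$ as follows. Pull back along the finite flat map $X^{(k)}\times X^{(m-k)}\to X^{(m)}$, project to $X^{(k)}$, multiply by $(-[0])^{m-k}$, and sum over $k$. This preserves rational equivalence. Over $\bar F$ it sends $\prod[y_i]$ to $\prod([y_i]-[0])$. Hence $\Pi(z^m)=z^m$ and $\Pi([0]\cdot y)=0$, so $z^m$ is rationally trivial.

The image of $z^m$ under the sum map $X^{(m)}\to A$ is $c^{2nm}\epsilon$, which gives $\eta$. By (1.1), convolution with $\eta$ contracts $\epsilon*\mathsf K_\bullet[1/c]$. ∎

### 1.2. The cocycle of an abelian variety

**Definition 1.2.** Let $N_n\to\cdots\to N_0$ be a complex of $\Gamma$-modules. A *staircase* is a family $b_k\in C^{k-1}(\Gamma,N_k)$, $1\le k\le n$, with $\delta b_k=\partial b_{k+1}$, where $b_{n+1}=0$. Its *top* is the cocycle $b_n$. Its *divisor* is $\partial b_1\in N_0^\Gamma$. It is *trivial* if $b_k=\delta a_k+\partial a_{k+1}$ for some $a_k\in C^{k-2}(\Gamma,N_k)$ with $a_1=a_{n+1}=0$.

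A trivial staircase has divisor zero, and its top is a coboundary.

**Theorem 1.3.** *Let $\Gamma\subset\mathrm{Aut}(A)$, and let $D\in\mathsf K_0(A)[1/c]$ be $\Gamma$-invariant with $[c]_*D=0$. Call $\eta\in\mathsf K_1(A)[1/c]$ adapted to $D$ if $D*\partial\eta=D$. Adapted elements exist, and for each of them*
$$b_k(\gamma_1,\dots,\gamma_k)=D*\gamma_1\eta*\cdots*\gamma_k\eta\tag{1.3}$$
*is a staircase with divisor $D$. The class*
$$\Theta[D]=[b_n]\in H^{n-1}\big(\Gamma,K_n^M(F(A))[1/c]\big)$$
*is independent of $\eta$ and additive in $D$. If $\phi:A\to A$ is an isogeny and $\Gamma\phi\Gamma=\bigsqcup\Gamma\phi_j$ is a finite union, the Hecke operator $\mathbf T(\phi)$ satisfies*
$$\mathbf T(\phi)\Theta[D]=\Theta\Big[\sum_j\phi_j^*D\Big],$$
*where on the right $c$ may have to be replaced by a power.*

*Proof.* The element of Lemma 1.1 is adapted to every $D$. The set of adapted elements is $\Gamma$-stable. For $\eta_0,\dots,\eta_k$ in this set, (1.1) gives
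$$\partial(D*\eta_0*\cdots*\eta_k)=\sum_j(-1)^jD*\eta_0*\cdots*\widehat{\eta_j}*\cdots*\eta_k.$$
For $k=n$ the left side vanishes, because $\mathsf K_{n+1}=0$. So (1.3) is a staircase.

The same identity shows that the tops attached to $\eta$ and $\eta'$ differ by the coboundary of
$$\sum_{j=1}^{n-1}(-1)^{j-1}D*\gamma_1\eta*\cdots*\gamma_j\eta*\gamma_j\eta'*\cdots*\gamma_{n-1}\eta'.$$
Taking $\partial\eta=\epsilon$, we get $\Theta[D]=D\cup\Theta[\epsilon]$, and $\Theta[\epsilon]$ is defined on all of $\mathrm{Aut}(A)$. Hence $\Theta$ is additive and commutes with restriction and corestriction.

It remains to treat $\phi^*$. Choose a power $c'$ of $c$ with $\phi(A[c'])\supset A[c]$, and take $\eta$ as in Lemma 1.1 for $c'$. Then $\phi_*\eta$ is adapted to $D$. By (1.2), $\eta$ is adapted to $\phi^*D$, and $\phi^*$ carries the cocycle of $(D,\phi_*\eta)$ to that of $(\phi^*D,\eta)$ on $\Gamma\cap\phi^{-1}\Gamma\phi$. Now corestrict to $\Gamma$. ∎

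### 1.3. Theta symbols

Let $E$ be an elliptic curve, with idempotents $\nu_E$ and $\epsilon_E$, and let $T=E^n$. There is a unique $\theta\in F(E)^\times[1/c]$ with $\partial\theta=\epsilon_E$ and $\nu_E*\theta=0$. Indeed, one convolves any element of divisor $\epsilon_E$ with $\epsilon_E$, and uniqueness holds because $\nu_E$ fixes constants. By uniqueness, $[a]_*\theta=\theta$ for $a$ prime to $c$.

View $v\in\mathbf Z^n$ as a map $E\to T$, and put $\theta_v=v_*\theta$ and $\nu_v=v_*\nu_E$. For $h=(v_1|\cdots|v_k)$ we have
$$\theta_{v_1}*\cdots*\theta_{v_k}=h_*\{\theta(z_1),\dots,\theta(z_k)\},\tag{1.4}$$
which is zero if $h$ has rank less than $k$. Since $\partial\theta_v=1-\nu_v$, the boundary of
$$\eta_0=\sum_{i=1}^n\nu_{e_1}*\cdots*\nu_{e_{i-1}}*\theta_{e_i}\tag{1.5}$$
telescopes to $\epsilon$. From now on $b$ denotes the staircase (1.3) formed with this element.

## 2. Statements of the main results: explicit cocycles

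We now take $F=\mathbf C$ and $\Gamma\subset\mathrm{GL}_n(\mathbf Z)$. Unless stated otherwise, $D$ is a $\Gamma$-invariant cycle of degree zero on $T[c]$, with integer coefficients.

### 2.1. The elliptic case

We recall the construction of [BCG, §§1.3, 1.4]. A *hyperplane* is a torsion translate of the kernel of a primitive integral linear form $T\to E$. Let $\mathcal L$ be the space of meromorphic $n$-forms on $T$ such that:

- (i) locally they are sums of products of holomorphic forms and of forms $d\ell/\ell$, with $\ell$ a local equation of a hyperplane;
- (ii) they are killed by a power of $[a]_*-1$ for all positive $a\equiv1$ modulo some integer.

There is a unique class $E[D]\in H^{2n-1}_\Gamma(T-T[c],\mathbf C)$ with residue $D$ that is fixed by $[a]_*$ for $a\equiv1\pmod c$. Restrict it to the complements $U$ of finite unions of hyperplanes, which are cofinally affine. An edge map gives a class in $H^{n-1}(\Gamma,\varinjlim H^n(U))$. By [BCG, Théorème 3.5], $\mathcal L$ is identified with the direct summand of $\varinjlim H^n(U)$ defined by (ii). This defines $S_{\rm ell}[D]\in H^{n-1}(\Gamma,\mathcal L)$. Orientation conventions contribute a sign depending only on $n$, which we fix so that the next two theorems hold as written.

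Put
$$\mathcal E(z)=E_1(z)-c^{-1}E_1(cz),$$
an elliptic function of weight one. For $\gamma_1,\dots,\gamma_k\in\Gamma$ and $\mathbf i\in\{1,\dots,n\}^k$, put $h_{\mathbf i}=(\gamma_1e_{i_1}|\cdots|\gamma_ke_{i_k})$. Let $D_{\mathbf i}$ be the average of the translates of $D$ by the finite group $\sum_j\sum_{i<i_j}(\gamma_je_i)E[c]$.

**Theorem 2.1.** *The cocycle $\mathbf S[D]=(2\pi i)^{-n}d\log b_n$ takes its values in $\mathcal L$ and represents $S_{\rm ell}[D]$. Its value at $(\gamma_1,\dots,\gamma_n)$ is*
$$\sum_{\mathbf i:\ \det h_{\mathbf i}\ne0}\frac1{\det h_{\mathbf i}}\sum_{w\in T[c]}D_{\mathbf i}(w)\sum_{\substack{\xi\in E^n\\ h_{\mathbf i}\xi=z-w}}\mathcal E(\xi_1)\cdots\mathcal E(\xi_n)\,dz_1\wedge\cdots\wedge dz_n.\tag{2.1}$$

*Remark.* If the projection of $D$ along $e_1$ vanishes, only $\mathbf i=(1,\dots,1)$ contributes. One recovers a formula of the type of [BCG, Théorème 2.10].

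*Example.* Let $n=2$, $D=c^4[0]-T[c]$ and $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Only $\mathbf i=(2,2)$ contributes, and
$$\mathbf S[D](1,u)=-c^2\sum_{t\in E[c]}\mathcal E(x-t)\,\mathcal E(y-x+t)\,dx\wedge dy.$$

### 2.2. The multiplicative case

Let $D$ be an invariant $c$-torsion cycle of *any* degree on $(\mathbf C/\mathbf Z)^n$. On $E^n$ it gives an invariant cycle of degree zero with rational coefficients,
$$D_\tau=D*\Big([0]-\frac1{c^n-1}\sum_{0\ne m\in(\mathbf Z/c)^n}[m\tau/c]\Big).$$
Put $B(z,\alpha)=\frac1{2i}\cot\pi z$ for $\alpha\in\mathbf Z$, and $B(z,\alpha)=\{\alpha\}-\frac12$ for $\alpha\in\mathbf Q-\mathbf Z$.

**Theorem 2.2.** *As $\tau\to i\infty$, the cocycle $\mathbf S[D_\tau]$ tends to a cocycle with values in $\Omega^n_{\rm mer}((\mathbf C/\mathbf Z)^n)$. The limit represents the class $S_{\rm mult}[D]$ of [BCG, Théorème 1.7], which is defined there modulo regular forms. It is obtained from (2.1) by replacing each $\mathcal E(z+\alpha\tau)$ by $B(z,\alpha)-c^{-1}B(cz,c\alpha)$.*

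### 2.3. The coefficient module

Let $\mathcal T_c\subset\mathsf K_\bullet(T)\otimes\mathbf C$ be the subalgebra generated by the points of $T[c]$ and the $\theta_v$ with $v$ primitive. For a character $\chi$ of $T[c]$, let $p_\chi\in\mathcal T_{c,0}$ be its idempotent. Let $\Sigma_\chi$ be the set of primitive $v$ such that $\chi$ is non-trivial on $vE[c]$. For a set $\Sigma$ of vectors, let $\Delta_\Sigma\subset\mathrm{St}(\mathbf Q^n)\otimes\mathbf C$ be the span of the modular symbols $[v_1,\dots,v_n]$ with $v_j\in\Sigma$.

**Theorem 2.3.** *The maps $[v_1,\dots,v_n]\mapsto p_\chi*\theta_{v_1}*\cdots*\theta_{v_n}$ and $d\log$ give isomorphisms*
$$\bigoplus_{\chi\ne1}\Delta_{\Sigma_\chi}\xrightarrow{\ \sim\ }\mathcal T_{c,n},\qquad\bigcup_c\mathcal T_{c,n}\xrightarrow{\ \sim\ }\mathcal L.$$

So every form in $\mathcal L$ is a combination of products as in (2.1). All linear relations at level $c$ come from modular symbols, and they already hold in $K_n^M\otimes\mathbf C$.

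### 2.4. Classification, modular symbols and denominators

A class in $H^{n-1}(\Gamma,N_n)$ is called *unramified* if its image in $H^{n-1}(\Gamma,N_{n-1})$ vanishes. For $N=\mathsf K(T)[1/c]$ this says that its tame symbols along divisors are cohomologically trivial.

**Theorem 2.4.** *Let $n\ge2$ and let $\Gamma$ have finite index.*

1. *The map $\Theta$ is an isomorphism from $\{D\in\mathsf K_0(T)[1/c]^\Gamma:[c]_*D=0\}$ onto the group of unramified classes in $H^{n-1}(\Gamma,K^M_n(\mathbf C(T))[1/c])$ killed by $[c]_*$.*
2. *The map $D\mapsto S_{\rm ell}[D]\in H^{n-1}(\Gamma,\Omega^n_{\rm mer}(T))$ is injective.*
3. *Let $v$ be primitive. This last class comes from a partial modular symbol in $\mathrm{Hom}_\Gamma(\Delta_{\Gamma v},\Omega^n_{\rm mer}(T))$ if and only if the image of $D$ in $T/vE$ is zero. If $n\ge3$ and $D\ne0$, it does not come from a full modular symbol.*

The projection hypothesis of [BCG] is therefore exactly the limit of the method of modular symbols.

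**Theorem 2.5.**

1. *Let $n\ge2$, let $\Gamma$ have finite index, and let $m\mid c$. If $\Theta[D]$ comes from a class with coefficients in $K_n^M(\mathbf C(T))[1/m]$, then $D=0$ in $\mathrm{CH}_0(T)[1/m]$.*
2. *For any $n$ and $\Gamma$, if $[a]_*D=D$ for all $a$ prime to $c$, then $\Theta[D]$ comes from such a class with $m=\gcd(c,(2n+1)!)$.*

Take $D=[w]-[0]$, with $w$ of order $c$, and let $\Gamma$ be the stabiliser of $w$. Part 1 and the sum map show that no prime factor of $c$ can be spared in Theorem 1.3. By part 2, the class of $c^{2n}[0]-T[c]$ is integral when $c$ is prime to $(2n+1)!$. For $n=1$ this is the condition $(c,6)=1$ for Kato's function ${}_c\theta$ [Ka].

### 2.5. Evaluation at torsion points

Let $n\ge2$, let $\Gamma\subset\mathrm{SL}_n(\mathbf Z)$ have finite index, and let $x$ be a torsion point fixed by $\Gamma$. Identify a neighbourhood of $x$ with one of $0\in\mathbf C^n$. The germ of $d\log b_k$ at $x$ is
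$$B_k(\gamma_1,\dots,\gamma_k)=(2\pi i)^k\sum_{\mathrm{rk}\,h_{\mathbf i}=k}\ \sum_wD_{\mathbf i}(w)\sum_{\substack{\xi\in E^k\\h_{\mathbf i}\xi=x-w}}\ \bigwedge_{j=1}^k\mathcal E(\xi_j+u_j)\,du_j.$$
Here each term is a form on the subspace parametrised by $u\mapsto h_{\mathbf i}u$.

Let $\alpha=f\,du_1\wedge\cdots\wedge du_k$ be a germ of type (i) on a rational subspace $W$, written in a basis $v_1,\dots,v_k$. Put $r=n-k$, and let $f_r$ be the homogeneous part of degree $r$ of $f$. For generic vectors $q_0,\dots,q_r$, put
$$t_j=(-1)^j\det(v_1,\dots,v_k,q_0,\dots,\widehat{q_j},\dots,q_r),\qquad\langle\alpha;q_0,\dots,q_r\rangle=\frac{f_r(\sum t_jq_j)}{t_0\cdots t_r}.$$
By Cramer's rule $\sum t_jq_j\in W$. By homogeneity the bracket does not depend on the basis.

Let $q(\lambda)=(1,\lambda,\dots,\lambda^{n-1})^\top$. For a rational function of several variables $\lambda_j$, let $\mathrm{CT}$ be its iterated constant term at $0$, starting with the last variable.

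**Theorem 2.6.** *The formula*
$$\Psi_x[D](\gamma_1,\dots,\gamma_n)=\frac1{(2\pi i)^n}\sum_{k=1}^n(-1)^{n-k}\,\mathrm{CT}\big\langle B_k(\gamma_1,\dots,\gamma_k);\gamma_kq(\lambda_k),\dots,\gamma_nq(\lambda_n)\big\rangle$$
*defines a cocycle with values in $\mathbf C$. Let $\mathbf S'$ be any cocycle representing $S_{\rm ell}[D]\in H^{n-1}(\Gamma,\mathcal L)$ whose values are regular at $x$. Then $(\mathbf S'/dz_1\wedge\cdots\wedge dz_n)(x)$ is cohomologous to $\Psi_x[D]$.*

This applies to the cocycles $\mathbf S_{{\rm ell},\chi}[D]$ of [BCG], and hence computes the theta lift of [BCG, Théorème 2.11] for every $n$. The values are rational polynomials in the Laurent coefficients of $\mathcal E$ at torsion points, taken in the variable $2\pi iu$.

## 3. Currents; proof of Theorems 2.1 and 2.2

### 3.1. Proof of Theorem 2.1

Let $\vartheta$ be Jacobi's odd theta function, so that $\vartheta'/\vartheta=2\pi iE_1$. The function $\vartheta(z)^{c^2}/\vartheta(cz)$ is elliptic with divisor $c^2\epsilon_E$. Hence $d\log\theta=2\pi i\,\mathcal E\,dz$.

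Since $d\log$ turns norms into traces, (1.3)–(1.5) give (2.1). These forms satisfy (i) because the $h_{\mathbf i}$ are étale. They satisfy (ii) because $[a]_*$ fixes $D$ and $\eta_0$ for $a\equiv1\pmod c$.

The currents on $T$, graded by dimension, also form a convolution algebra satisfying (1.1). The locally integrable form $\mathcal E\,dz$ defines a current $\omega$ on $E$, and $\partial\omega=\epsilon_E$ by Cauchy's formula. Replace $\theta$ by $\omega$ in (1.5) and (1.3). We obtain cochains of currents $\tilde b_k$, for all $k\ge1$, with
$$\partial\tilde b_1=D,\qquad\partial\tilde b_{k+1}=\delta\tilde b_k.\tag{3.1}$$

Each value of $\tilde b_k$ is a combination of translates of currents $h_*(\omega^{\times k})$. The current $\omega^{\times k}$ pairs only with forms of type $(0,k)$, and their inverse image under $h$ vanishes if $\mathrm{rk}\,h<k$. Therefore:

- $\tilde b_k=0$ for $k>n$;
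- $\tilde b_n=(-1)^{n(n-1)/2}\mathbf S[D]$;
- for $k<n$, each value of $\tilde b_k$ is supported on finitely many hyperplanes.

Currents compute de Rham cohomology, so cochains with values in currents compute equivariant cohomology. By (3.1), the $\tilde b_k$, with the usual signs, define a class in $H_\Gamma^{2n-1}(T-T[c])$ with residue $D$. It is fixed by $[a]_*$ for $a\equiv1\pmod c$, so it is $E[D]$.

In the limit over the open sets $U$, only $\tilde b_n$ survives. Thus $\tilde b_n$ represents the image of $E[D]$ under the edge map. Since its values lie in $\mathcal L$, the theorem follows. ∎

### 3.2. Proof of Theorem 2.2

Put $G=\mathbf C/\mathbf Z$. From
$$E_1(z)=\frac1{2i}\lim_{M\to\infty}\sum_{|m|\le M}\cot\pi(z+m\tau)$$
one sees that $E_1(z+\alpha\tau)+\alpha-B(z,\alpha)$ tends to zero uniformly on compact subsets of $G$. This gives the stated limit of $\mathcal E(z+\alpha\tau)$, also in the sense of currents.

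Pull back to $G^n$ the currents $\tilde b_k$ attached to $D_\tau$. Consider a term $[w]*h_*(\omega^{\times k})$, with $\mathrm{rk}\,h=k$ and $w=w_1\tau+w_2$, where $w_1,w_2\in c^{-1}\mathbf Z^n$. Its inverse image is a sum over $m\in\mathbf Z^n/h\mathbf Z^k$ of currents on $(w_1+m)\tau+w_2+hG^k$.

The pieces with $w_1+m\notin h\mathbf Q^k$ leave every compact set. They do so uniformly, because these vectors stay at positive distance from $h\mathbf R^k$. For the finitely many others, write $w_1+m=-h\alpha$. The piece is then
$$[w_2]*h_*\Big(\prod_j\mathcal E(\xi_j+\alpha_j\tau)\,d\xi_j\Big),$$
and it converges since $h:G^k\to G^n$ is proper.

In the limit each factor is a combination of $d\xi$ and of forms $\cot\pi(\xi+j/c)\,d\xi$. These are fixed by $[a]_*$ on $G$ for $a\equiv1\pmod c$. Also $D_\tau$ tends to $D$. The limit currents thus satisfy (3.1) on $G^n$, are fixed by these traces, and have the three properties listed in §3.1. Their top component is logarithmic. The end of §3.1 now applies, and shows that it represents the class attached to a trace-fixed lift of $D$. This is the definition of $S_{\rm mult}[D]$. ∎

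## 4. Hyperplane arrangements; proof of Theorem 2.3

### 4.1. Relations

For a set $\Sigma$ of non-zero vectors, give the exterior algebra on $\Sigma$ the derivation $\partial v=1$. The Orlik–Solomon algebra $\mathrm{OS}(\Sigma)$ is its quotient by the differential ideal generated by the dependent monomials. It is the direct sum of pieces $\mathrm{OS}_W$, of degree $\dim W$, indexed by the subspaces spanned by subsets of $\Sigma$ [OS].

If $v\in\Sigma\cap W$ and $\alpha\in\mathrm{OS}_W$, then $v\alpha=0$, so $\alpha=v\,\partial\alpha$. Hence $\partial$ is injective on $\mathrm{OS}_W$ for $W\ne0$. Induction on the degree gives the following principle.

*A morphism of complexes defined on $\mathrm{OS}(\Sigma)$ is injective if it is injective in degree zero and sends the $\mathrm{OS}_W$ to independent subspaces.*

When $\Sigma$ contains all primitive vectors, the part of degree $n$ is $\mathrm{St}(\mathbf Q^n)\otimes\mathbf C$, by the standard presentation recalled in [BCG, §2.1]. For general $\Sigma$ the principle identifies it with $\Delta_\Sigma$.

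If $v\notin\Sigma_\chi$, then $p_\chi*\theta_v=p_\chi*\nu_v*\theta_v=0$. If $v\in\Sigma_\chi$, then $\partial(p_\chi*\theta_v)=p_\chi$. By (1.4), $v\mapsto p_\chi*\theta_v$ therefore defines a surjection of differential graded algebras
$$\mathrm{OS}(\Sigma_\chi)\to p_\chi*\mathcal T_c.$$
Compose it with $d\log$, which carries $\partial$ to the residue map on logarithmic forms. The image of $\mathrm{OS}_W$ is carried by cosets of direction $W$, so the principle applies. Different characters give different eigenspaces for the translations. This proves the first isomorphism, and shows that $d\log$ is injective on $\mathcal T_c$ in all degrees.

### 4.2. Generators

If $c\mid c'$, the function $\theta$ of level $c$ is the convolution of $\epsilon_E$ with that of level $c'$. Hence $\mathcal T_c\subset\mathcal T_{c'}$.

We prove surjectivity onto $\mathcal L$ by induction on $n$, the case of a point being clear. Let $\beta\in\mathcal L$. Its residues satisfy (i) and (ii) on their hyperplanes, which are torsion translates of copies of $E^{n-1}$. So $\mathrm{Res}\,\beta=d\log\alpha$ for some $c$ and some $\alpha\in\mathcal T_{c,n-1}$.

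The local form (i) gives $\mathrm{Res}\,\mathrm{Res}\,\beta=0$, whence $\partial\alpha=0$ by §4.1. Moreover $\epsilon*\alpha=\alpha$. For $n\ge2$ this holds because $\nu*\theta_v=0$, and for $n=1$ it is the residue theorem. Thus $\alpha=\partial(\eta_0*\alpha)$.

The form $\beta-d\log(\eta_0*\alpha)$ has no residues, so it is holomorphic. Then $[a]_*$ multiplies it by $a^n$, and (ii) forces it to vanish. ∎

## 5. Unramified classes; proof of Theorems 2.4 and 2.5

### 5.1. A vanishing lemma

In §§5.1 and 5.2, $n\ge2$ and $\Gamma$ has finite index.

**Lemma 5.1.** *Let $N=\bigoplus_ZN_Z$ be a $\Gamma$-module, where $Z$ runs over irreducible subvarieties of $T$ with $0<\dim Z<n$ and $\gamma N_Z=N_{\gamma Z}$. Then $H^j(\Gamma,N)=0$ for $j\le n-2$.*

*Proof.* By Hochschild–Serre we may suppose that $\Gamma\subset\mathrm{SL}_n(\mathbf Z)$ is torsion-free. Write $\mathrm{St}=\mathrm{St}(\mathbf Q^n)$. Borel–Serre duality [BS] and Shapiro's lemma give
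$$H^j(\Gamma,N)=\bigoplus_{Z\bmod\Gamma}H_{\binom n2-j}(\Gamma_Z,\mathrm{St}\otimes N_Z).$$
We must show that these homology groups vanish in degrees above $\binom{n-1}2$.

Suppose first that $\Gamma_Z$ preserves a rational subspace $W$ of dimension $d$, with $0<d<n$. By [Re],
$$\mathrm{St}=\bigoplus_{W\oplus W'=\mathbf Q^n}\mathrm{St}(W)\otimes\mathrm{St}(W').$$
Shapiro's lemma reduces us to subgroups preserving both $W$ and some $W'$. Their cohomological dimension is at most $\binom d2+\binom{n-d}2\le\binom{n-1}2$, as required.

In general, let $L\subsetneq\mathbf C^n$ be the Lie algebra of the group of translations preserving $Z$. It is $\Gamma_Z$-stable and defined over $K=\mathrm{End}(E)\otimes\mathbf Q$.

If $L\ne0$, the subspaces $L\cap\bar L$ and $L+\bar L$ are rational. We are in the first case unless $\mathbf C^n=L\oplus\bar L$. Then $n=2m$, the field $K$ is imaginary quadratic, and $\Gamma_Z$ embeds in an arithmetic subgroup of $\mathrm{GL}_m(K)$. Its cohomological dimension is at most $m^2-m\le\binom{n-1}2$.

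If $L=0$, then $Z$ is of general type and has a finite automorphism group [Ue, §§10, 14]. The kernel of $\Gamma_Z\to\mathrm{Aut}(Z)$ thus has finite index. If this kernel is trivial, so is $\Gamma_Z$. Otherwise its fixed space is a proper $\Gamma_Z$-stable rational subspace. That subspace is non-zero, since its complexification contains the tangent spaces of $Z$ at smooth points. We are again in the first case. ∎

**Lemma 5.2.** *Suppose that $H^j(\Gamma,N_k)=0$ for $j\le n-2$ and $1\le k\le n-1$. Then every unramified class is the class of the top of a staircase, and a staircase whose top is a coboundary is trivial.*

*Proof.* Let $\beta_n$ represent an unramified class, so that $\partial\beta_n=\delta\beta_{n-1}$. Descending on $k\le n-2$, the cochain $\partial\beta_{k+1}$ is a $k$-cocycle with values in $N_k$, hence equals some $\delta\beta_k$.

If $\beta$ is a staircase and $\beta_n=\delta a_n$, then successively $\beta_k-\partial a_{k+1}$ is a $(k-1)$-cocycle with values in $N_k$. It therefore equals some $\delta a_k$, and it vanishes for $k=1$. ∎

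### 5.2. Proof of Theorem 2.4

1\. The classes killed by $[c]_*$ are those with coefficients in the direct summand $\epsilon*\mathsf K_n[1/c]$. Lemmas 5.1 and 5.2 apply to $N=\epsilon*\mathsf K[1/c]$. So an unramified class has a well-defined divisor, and the divisor of $\Theta[D]$ is $D$.

It remains to see that a staircase $\beta$ with divisor zero is trivial. The complex $N$ is exact by Lemma 1.1, and taking cochains is an exact functor. We can thus solve $\partial a_2=\beta_1$, and then $\partial a_{k+1}=\beta_k-\delta a_k$ for increasing $k$. The last step gives $\beta_n=\delta a_n$.

2\. Consider the Bloch–Ogus complex [BO]
$$N_k=\bigoplus_{\dim Z=k}\ \varinjlim_{U\subset Z}H^k(U,\mathbf C),$$
where $U$ runs over the non-empty Zariski open subsets. The maps $(2\pi i)^{-k}d\log$ send $b$ to a staircase in $N$ with divisor $D$. Its top is the image of $\mathbf S[D]$ under $\Omega^n_{\rm mer}\to N_n$. If $S_{\rm ell}[D]=0$, this staircase is trivial by Lemma 5.2, so $D=0$.

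3\. The image of $D$ in $T/vE$ vanishes exactly when $\nu_v*D=0$. In that case $\theta_v$ is adapted to $D$, and $\Gamma v\subset\Sigma_\chi$ whenever $p_\chi*D\ne0$. By Theorems 2.3, 1.3 and 2.1,
$$[v_1,\dots,v_n]\mapsto(2\pi i)^{-n}d\log(D*\theta_{v_1}*\cdots*\theta_{v_n})$$
is a partial modular symbol representing the class.

Conversely, suppose that the class comes from a partial modular symbol. After conjugation $v=e_1$. The associated cocycle vanishes on the stabiliser $P$ of $e_1$ in $\Gamma$.

Let $\pi:T\to E^{n-1}$ be the projection, $F'=\mathbf C(E^{n-1})$ and $\Omega'=\Omega^{n-1}_{\rm mer}(E^{n-1})$. Put $M=\bigoplus_Z\Omega'$, where $Z$ runs over the closed points of the generic fibre $E_{F'}$. Summation gives an exact sequence
$$0\to M^0\to M\to\Omega'\to0.$$
Traces of residues define a $P$-equivariant map $\mathrm{res}:\Omega^n_{\rm mer}(T)\to M$. It lands in $M^0$ by the residue theorem.

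The elements of $P$ of the form $(z_1,z')\mapsto(z_1+\ell(z'),z')$ form a normal subgroup isomorphic to $\mathbf Z^{n-1}$. Its non-trivial elements act on $E_{F'}$ by translations of infinite order, so it acts freely on closed points. Its cohomology with coefficients in $M$ therefore vanishes in degrees below $n-1$. Thus $H^{n-2}(P,M)=0$, and the connecting map
$$H^{n-2}(P,\Omega')\to H^{n-1}(P,M^0)$$
is injective.

The cochain $(d\log N_{F'(Z)/F'}(b_{n-1})_Z)_Z$, with values in $M$, lifts the cocycle $d\log\pi_*b_{n-1}$. Its coboundary is $\mathrm{res}(d\log b_n)$, whose class on $P$ is zero. Hence $d\log\pi_*b_{n-1}$ is a coboundary. But
$$\pi_*b_{n-1}(\gamma_1,\dots,\gamma_{n-1})=\pi_*D*\gamma_1\pi_*\eta_0*\cdots*\gamma_{n-1}\pi_*\eta_0,$$
and $\pi_*\eta_0$ is adapted to $\pi_*D$. So $S_{\rm ell}[\pi_*D]=0$ on $\Gamma\cap(1\times\mathrm{GL}_{n-1}(\mathbf Z))$. We conclude that $\pi_*D=0$, by part 2 if $n\ge3$ and by taking residues if $n=2$.

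Finally, let $n\ge3$ and $D\ne0$, and choose $\chi$ with $p_\chi*D\ne0$. The character $\chi$ is a homomorphism $\mathbf Z^n\to\widehat{E[c]}\cong(\mathbf Z/c)^2$. It lifts to a homomorphism $\mathbf Z^n\to\mathbf Z^2$, so it kills a primitive vector $v$. Then $\nu_v*D\ne0$. A full modular symbol would restrict to $\Delta_{\Gamma v}$, which is impossible. ∎

### 5.3. Proof of Theorem 2.5

1\. Let $N_k$ be $\mathsf K_k(T)[1/m]$ modulo torsion, and let $\kappa\in H^{n-1}(\Gamma,N_n)$ be the image of the given class. Lemma 5.1, applied to $N_{n-1}\otimes\mathbf Q/\mathbf Z$, shows that $H^{n-1}(\Gamma,N_{n-1})$ injects into $H^{n-1}(\Gamma,N_{n-1}\otimes\mathbf Q)$. Hence $\kappa$ is unramified, and it comes from a staircase $\beta$ in $N$. By Lemma 5.2, $\beta-b$ is trivial in $N\otimes\mathbf Q$. Thus $D=\partial\beta_1\in\partial\mathsf K_1[1/m]$.

2\. In $\mathrm{Pic}(E\times E)$, let $\pi_0=E\times0$, $\pi_2=0\times E$ and $\pi_1=\text{diagonal}-\pi_0-\pi_2$. These are orthogonal idempotent correspondences. The graph of $[a]$ equals $\pi_0+a\pi_1+a^2\pi_2$ by the seesaw principle, since the two classes agree on each $x\times E$ and on $E\times0$.

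Correspondences act on the homology of $\mathsf K(T)$ by [Ro, §14]. Let $\tilde{\mathsf K}$ be the kernel of the degree map $\mathsf K(T)\to\mathbf Z$. The projector $\pi_0^{\otimes n}$ is the graph of the zero map, so it kills the homology of $\tilde{\mathsf K}$. That homology is therefore killed by $f([a]_*)$, where
$$f(t)=\prod_{k=1}^{2n}(t-a^k).$$

Let $Q$ be the cone of $\tilde{\mathsf K}[1/m]\to\tilde{\mathsf K}[1/c]$. Its homology is torsion and involves only the primes $p\mid c$ with $p>2n+1$. Choose $a$ prime to $c$ and a primitive root modulo each of these primes. Then $f(1)$ acts invertibly on the hypercohomology $\mathbb H^{-1}(\Gamma,Q)$, while a power of $f([a]_*)$ kills it. So $[a]_*$ has no non-zero fixed vector there.

The staircase $b$, together with its integral divisor $D$, defines a class in $\mathbb H^{-1}(\Gamma,Q)$. This class is fixed, because $[a]_*$ fixes $D$ and $\eta_0$. It is therefore zero. This means that $b$ differs by a trivial staircase from the image of a staircase in $\mathsf K[1/m]$. The top of the latter gives the required class. ∎

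## 6. Evaluation at torsion points; proof of Theorem 2.6

Let $N_k$ be the direct sum, over the rational subspaces of $\mathbf C^n$ of dimension $k$, of the spaces of germs at $0$ of $k$-forms of type (i). The residues make this a complex, and $(B_k)$ is a staircase in it.

Call vectors $q_j$ *generic* if, for every rational subspace $W$, any $n-\dim W$ of them are independent modulo $W$. The brackets of §2.5 are then defined. The vectors $\gamma_jq(\lambda_j)$ are generic over the field of rational functions in the $\lambda_j$, because determinants are multilinear and the curve $q$ spans $\mathbf C^n$.

**Lemma 6.1.** *Let $0\le k<n$, $r=n-k$ and $\alpha\in N_{k+1}$. For generic $q_0,\dots,q_r$,*
$$\sum_j(-1)^j\langle\alpha;q_0,\dots,\widehat{q_j},\dots,q_r\rangle=(-1)^k\langle\partial\alpha;q_0,\dots,q_r\rangle,$$
*where the right side is read as zero for $k=0$.*

*Proof.* Write $\alpha=f\,du_1\wedge\cdots\wedge du_{k+1}$ on $W=\langle v_1,\dots,v_{k+1}\rangle$. Put $y(t)=\sum t_jq_j$ for variables $t_0,\dots,t_r$. Then $\Pi=y^{-1}(W)$ is a plane. Let $\mu$ be the $2$-form on $\Pi$ defined by
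$$dt_0\wedge\cdots\wedge dt_r=\mu\wedge y^*\det(v_1,\dots,v_{k+1},\,\cdot\,).$$
The form $f_{r-1}(y(t))\,\mu/(t_0\cdots t_r)$ is invariant under scaling. It has simple poles along the lines $t_j=0$ and along the lines $y^{-1}(W')$, for $W'$ a polar hyperplane of $f_{r-1}$. By genericity these lines are distinct. On each of them the residue is a constant times $ds/s$, for any linear coordinate $s$. The constants add up to zero, by the residue theorem on $\mathbf P(\Pi)$.

On each line, choose $s$ equal to $1$ at the vector of minors that defines the corresponding bracket. The contraction of the standard volume form with that vector is the inverse image of the determinant form on the quotient space.

Along $t_j=0$ this gives $\mu=(-1)^jdt_j\wedge ds$. The constant is the $j$-th term on the left of the identity.

For $W'$, choose the basis so that $W'=\{u_{k+1}=0\}$. Then $\mu=-du_{k+1}\wedge ds$, while
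$$\partial_{W'}\alpha=(-1)^k(u_{k+1}f)|_{W'}\,du_1\wedge\cdots\wedge du_k.$$
The constant is $-(-1)^k\langle\partial_{W'}\alpha;q_0,\dots,q_r\rangle$. For $k=0$ no such line occurs, since $f_{n-1}$ is a polynomial. ∎

*Proof of Theorem 2.6.* Define $\rho_0=0$ and, for $k\ge1$ and $r=n-k$,
$$\rho_k(\gamma_0,\dots,\gamma_r)(\alpha)=\mathrm{CT}\langle\alpha;\gamma_0q(\lambda_0),\dots,\gamma_rq(\lambda_r)\rangle.$$
The bracket is $\mathrm{SL}_n(\mathbf Z)$-invariant, so $\rho_k\in C^{n-k}(\Gamma,\mathrm{Hom}(N_k,\mathbf C))$. The operator $\mathrm{CT}$ is unchanged when an absent variable is omitted. Lemma 6.1 thus gives $\delta\rho_{k+1}=(-1)^k\rho_k\circ\partial$.

For a staircase $\beta$ in $N$, put $\Phi(\beta)=\sum_k(-1)^{n-k}\beta_k\cup\rho_k$. We have
$$\delta(\beta_k\cup\rho_k)=\partial\beta_{k+1}\cup\rho_k+\partial\beta_k\cup\rho_{k-1}.$$
The alternating sum telescopes, so $\Phi(\beta)$ is a cocycle. In particular $\Psi_x[D]=(2\pi i)^{-n}\Phi(B)$ is a cocycle.

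Similarly, for $a_k\in C^{k-2}(\Gamma,N_k)$,
$$\delta(a_k\cup\rho_k)=\delta a_k\cup\rho_k-\partial a_k\cup\rho_{k-1}.$$
Hence $\Phi$ sends trivial staircases to coboundaries.

Since $\mathbf S'$ is regular at $x$, its germ gives a staircase $\beta'=(0,\dots,0,(2\pi i)^n\mathbf S')$. By Theorem 2.1 the top of $B-\beta'$ is a coboundary. By Lemmas 5.1 and 5.2, $B-\beta'$ is trivial. Finally, on a regular form $f\,dz_1\wedge\cdots\wedge dz_n$ the functional $\rho_n$ gives $f(x)$. So $(2\pi i)^{-n}\Phi(\beta')$ is the value of $\mathbf S'$ at $x$, and it is cohomologous to $\Psi_x[D]$. ∎
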